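# On local laws for the number of prime factors in an arbitrary set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal E$ be any set of primes, and let $E$ be the sum of the reciprocals of its elements up to $x$. We give an asymptotic formula, uniform in $\mathcal E$, for the number of integers up to $x$ with exactly $k$ prime factors in $\mathcal E$, whenever $2\le k=o(E)$. Together with theorems of Halász and Tenenbaum, this determines the local laws for all $2\le k\ll E$. We deduce sharp universal bounds and find how small $k$ may be in the saddle-point formula. We also prove that, once $E$ is large, the local laws are unimodal over the whole range $k\ge1$.

**2020 Mathematics Subject Classification:** 11N25, 11N37, 11N60.

## 1. Introduction and statement of results

Given a set $\mathcal E$ of primes, let $\nu(n;\mathcal E)$ and $\Omega(n;\mathcal E)$ count the prime factors of $n$ in $\mathcal E$, respectively without and with multiplicity. Put
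$$N_k=N_k(x;\mathcal E):=\sum_{\substack{n\le x\\ \nu(n;\mathcal E)=k}}1,\qquad E(y):=\sum_{\substack{p\le y\\ p\in\mathcal E}}\frac1p,\qquad E:=E(x),\qquad r:=\frac kE.$$
All estimates are uniform in $\mathcal E$, which may depend on $x$. We write $\log_j$ for the $j$-th iterated logarithm and $\gamma$ for Euler's constant.

There are two natural candidates for the size of $N_k$, namely
$$xe^{-E}\frac{E^k}{k!}\qquad\text{and}\qquad xe^{-E}\frac{E^{k-1}}{(k-1)!}.\tag{1.1}$$
The first is the Poisson law, and the second is Landau's law for the set of all primes. They differ by the factor $r$. Working with $\Omega$, Halász [8, 9] showed that the first gives an upper bound for $k\le(2-\kappa)E$ and an asymptotic formula for $k\sim E$. Lower bounds are due to Sárközy [13] and Balazard [2]. Tenenbaum [15, cor. 2.4] proved that, for fixed $\kappa\in(0,1)$ and large $E$,
$$N_k=S_r\frac{E^k}{k!\,e^k}\Big\{1+O\Big(\frac1{\sqrt E}\Big)\Big\}\quad(\kappa\le r\le1/\kappa),\qquad S_z:=\sum_{n\le x}z^{\nu(n;\mathcal E)}.\tag{1.2}$$
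Mangerel [12, th. 1.5.3] obtained a corresponding asymptotic formula for $k>E^{2/3+\varepsilon}$. See Ford [6] for an account of these results.

For small $r$ the behaviour of $N_k$ depends on the set. When $\mathcal E$ consists of the primes up to $y$, Alladi observed a transition between the two laws (1.1), which was studied in [1] and [16]. The latter paper finds the order of magnitude and asks for asymptotic formulae in the remaining ranges. We treat this problem for every set of primes.

Throughout, $b$ denotes a positive integer with no prime factor in $\mathcal E$. Define
$$\ell(y):=\max\Big\{0,\ E-\log\frac{\log x}{\log y}\Big\},\qquad L_k:=\sum_{b<x}\frac{x}{b\log(x/b)}\,\frac{\ell(x/b)^{k-1}}{(k-1)!}.$$
Thus $L_k$ is Landau's formula at $x/b$, with a shifted parameter, summed over the sifted integers.

**Theorem 1.1.** *Uniformly in $\mathcal E$, $x$ and $2\le k\le E$, we have*
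$$N_k=\{1+O(r^{1/50})\}L_k.$$
*The same holds with $\Omega$ in place of $\nu$.*

We have not optimized the exponent. Theorem 1.1 and (1.2) together give an asymptotic formula for all $2\le k\ll E$, as $E\to\infty$.

As an illustration, let $A\subset[1,\log_2x]$ be a union of intervals of length at least $1$. Let $\mathcal E$ omit exactly those primes $p<x$ for which $\log\{\log x/\log(x/p)\}\in A$. Then $b$ is $1$ or a prime, and for $2\le k=o(E)$ we get
$$N_k\asymp xe^{-E}\frac{E^{k-1}}{(k-1)!}\Big\{1+\int_{A\cap[0,E]}\Big(1-\frac sE\Big)^{k-1}ds\Big\}.$$
A terminal interval $A$ gives Alladi's transition. If $A=\bigcup_j[a_j,2a_j]$ with rapidly increasing $a_j$, then $N_k$ has the Poisson order near each $r=1/a_j$ and is much smaller in between. So there may be arbitrarily many transitions.

The two laws (1.1) are nevertheless the exact extremes.

**Theorem 1.2.** *Put $\Pi:=\prod_{p\le x,\,p\in\mathcal E}(1-1/p)$. For $k\ge2$ and $r\to0$, we have*
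$$\{e^\gamma+o(1)\}\frac{E^{k-1}}{(k-1)!}\le\frac{N_k}{x\Pi}\le\{e^\gamma+o(1)\}\frac{E^k}{k!}.$$
*Both constants are best possible.*

Next, we determine how far down the saddle-point formula extends.

**Theorem 1.3.** *If $E\to\infty$, $k\ll E$ and $k/(\log E)^2\to\infty$, then $N_k\sim S_rE^k/(k!\,e^k)$. For every $C>0$, this fails for suitable sets when $k\sim C(\log E)^2$.*

Our last two statements place no upper bound on $k$. The first is a ratio form of the Hardy–Ramanujan inequality.

**Theorem 1.4.** *There is an absolute constant $C$ such that, for all $\mathcal E$, $x\ge1$ and $k\ge2$,*
$$kN_{k+1}\le\{E+C(1+E)^{99/100}\}N_k.$$

For the set of all primes, the unimodality of the local laws was a conjecture of Erdős, proved by Balazard [3]. It holds in general.

**Theorem 1.5.** *There is an absolute constant $E_0$ such that the sequence $(N_k)_{k\ge1}$ is unimodal whenever $E\ge E_0$.*

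The lower limits on $k$ are necessary. If $\mathcal E$ consists of the primes up to $x/3$, then
$$N_0\sim\frac{2x}{3\log x},\qquad N_1\sim\frac{x}{2\log x},\qquad N_2\sim\frac{x\log_2x}{\log x}.$$
Hence Theorems 1.1 and 1.4 fail for $k=1$, and Theorem 1.5 fails if $k=0$ is included. We do not obtain asymptotic formulae for $k\le1$ or for $r\to\infty$.

Theorem 1.1 rests on a dichotomy, applied while descending through the scales from $x$. As long as the primes outside $\mathcal E$ are sparse, they can be added to $\mathcal E$ at little cost, and Landau's argument applies. Once they have been dense at sufficiently many scales, the counting function of the integers $b$ varies slowly at all lower scales. This last step is related to the Lipschitz estimates for multiplicative functions (see [7]), but we prove it directly, with independent random variables in the manner of Kubilius.

## 2. Proof of Theorem 1.1

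### 2.1. Auxiliary estimates

Let $\mathcal F$ be the set of primes up to $x$ outside $\mathcal E$. Call $\mu(\mathcal S):=\sum_{p\in\mathcal S}1/p$ the *mass* of a set $\mathcal S$ of primes, and put
$$\Phi(y):=\sum_{b\le y}1,\qquad X:=xe^{-E},\qquad U:=X\frac{E^{k-1}}{(k-1)!}.$$

We use two classical bounds. First [14, th. III.3.5], if $f\ge0$ is multiplicative, $f(p)\ll1$ and $\sum_p\sum_{h\ge2}f(p^h)p^{-h}\log p^h\ll1$, then
$$\sum_{n\le y}f(n)\ll\frac y{\log y}\exp\Big\{\sum_{p\le y}\frac{f(p)}p\Big\}\qquad(y\ge2).\tag{2.1}$$
Second, by the sieve, an interval of length $z\ge x^{1/10}$ contains $\ll ze^{-\mu(\mathcal S)}$ integers with no prime factor in a given set $\mathcal S\subset[2,x]$. In particular $\Phi(y)\ll ye^{-E}$ for $y\ge x^{1/10}$.

Since $\sum_{n\le\sqrt x}1/n\ll e^E\sum_{b\le\sqrt x}1/b$, the terms $b\le\sqrt x$ already give
$$L_k\gg U.\tag{2.2}$$

For a set $\mathcal P$ of primes, let $u(y):=\mu(\mathcal P\cap[2,y])$. Let $\mathcal A_j$ be the set of integers with exactly $j$ distinct prime factors, all in $\mathcal P$. Put
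$$H_j(y):=\sum_{a\le y,\ a\in\mathcal A_j}\frac1a,\qquad P_j(y):=\sum_{a\le y,\ a\in\mathcal A_j}1.$$

**Lemma 2.1.** *Let $y\ge2$, $j\ge1$ and $u=u(y)$.*

(a) *We have $H_j(y)\le\dfrac{(u+1)^j}{j!}$ and $P_j(y)\ll\dfrac y{\log y}\dfrac{(u+1)^{j-1}}{(j-1)!}$.*

(b) *If $j\le u$, then $H_j(y)=\{1+O(j/u)\}u^j/j!$.*

(c) *If moreover $\mathcal P$ contains all primes in $(y^{1/4},y]$, then*
$$P_j(y)=\{1+O(j/u)\}\frac y{\log y}\frac{u^{j-1}}{(j-1)!}.$$

*These estimates remain true if $\mathcal A_j$ is restricted to squarefree integers.*

*Proof.* The bound for $H_j$ follows from $\sum_{p\le y,\,p\in\mathcal P}1/(p-1)\le u+1$. Choose $j$ primes of $\mathcal P\cap[2,y]$ independently, with probabilities $1/(pu)$. A repetition has probability $\ll j^2/u^2$. By Markov's inequality, their product exceeds $y$ with probability $\ll j/u$. This proves (b).

Next, use Chebyshev's identity in the form
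$$Q(y):=\sum_{a\le y,\ a\in\mathcal A_j}\log a=\sum_{a'\in\mathcal A_{j-1}}\ \sum_{\substack{p^h\le y/a'\\ p\in\mathcal P,\ p\nmid a'}}\log p^h.$$
The inner sum is $\ll y/a'$, so $Q(y)\ll yH_{j-1}(y)$. Since $P_j(y)\le Q(\sqrt y)/\log2+2Q(y)/\log y$, we obtain (a).

In (c), we may assume by (a) that $j/u$ is small. For $a'\le\sqrt y$, the inner sum is $\{1+O(1/\log y)\}y/a'$, by the prime number theorem. By (b), the terms $a'>\sqrt y$ contribute $\ll(j/u)\,yu^{j-1}/(j-1)!$. Finally,
$$P_j(y)\log y-Q(y)=\int_1^yP_j(t)\frac{dt}t\ll\frac y{\log y}\frac{u^{j-1}}{(j-1)!},$$
and $1/\log y\ll1/u$. The same arguments apply to squarefree integers. ∎

**Lemma 2.2.** *For $1\le j\le u(x)$ and $\mathcal S\subset\mathcal F$, we have*
$$\sum_{a\in\mathcal A_j}\ \sum_{b\le x/a}(3/2)^{\Omega(b;\mathcal S)}\ll Xe^{\mu(\mathcal S)/2}\frac{u(x)^j}{j!}.$$

*Proof.* For $a\le\sqrt x$, apply (2.1) to the inner sum, and then the bound for $H_j$. For $b\le\sqrt x$, apply the bound for $P_j(x/b)$, and note that $\sum_{b\le x}(3/2)^{\Omega(b;\mathcal S)}/b\ll e^{\mu(\mathcal S)/2-E}\log x$. ∎

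Taking $\mathcal P=\mathcal E$ and $\mathcal S=\varnothing$ gives $N_k\ll U/r$. For $\Omega$, the same bound is Halász's. In view of (2.2), the theorem holds for $r\gg1$. From now on $r$ is sufficiently small, and
$$\lambda:=\log(1/r),\qquad\eta:=r^{1/20},\qquad K:=r^{-1/6},\qquad\varepsilon:=r^{1/50}.$$

### 2.2. A smoothing lemma

The intervals $(x^{2^{-i-1}},x^{2^{-i}}]$, $i\ge0$, will be called *blocks*. A block $J$ is *rich* if $\mu(\mathcal F\cap J)\ge\eta$.

**Lemma 2.3.** *Let $T=2^{-i}\log x\ge1/r$, and suppose that at least $K$ rich blocks lie above $e^T$. Then, for real $a$,*
$$a\Phi(x/a)=\Phi(x)+O(r^4X)\qquad(1\le a\le\exp(r^5T)).$$

*Proof.* At least $K/2$ of these rich blocks lie below $x^{r^5}$. Each is a union of *cells* $I_n:=(e^{nT},e^{(n+1)T}]$, where $n$ runs over some range $2^j\le n<2^{j+1}$. Let $\mathcal G$ consist of the primes of $\mathcal F$ in those of these cells for which $\mu(\mathcal F\cap I_n)\ge\eta/(2n)$. The discarded cells carry mass at most $\eta/2$ per block, so $\mu(\mathcal G)\ge\eta K/4$.

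Let $\Psi(y)$ count the integers up to $y$ with no prime factor in $\mathcal E\cup\mathcal G$. Put $G:=\prod_{p\in\mathcal G}(1-1/p)^{-1}$ and
$$\psi(s):=Ge^{E-s}\Psi(e^s)\qquad(\tfrac14\log x\le s\le\log x).$$
Extend $\psi$ to $\mathbb R$ by its values at the endpoints. The sieve gives $\psi\ll1$, and $\psi(s)-\psi(s')\ll\delta$ whenever $|s-s'|\le\delta$ and $r^5\le\delta\le1$.

Let $g$ be a random integer composed of primes of $\mathcal G$, taking each value with probability $1/(gG)$. We claim that, for $s=\log(x/a)$,
$$a\Phi(x/a)/X=\mathbb E\,\psi(s-\log g)+O(r^4).\tag{2.3}$$
Indeed, $\Phi(e^s)=\sum_g\Psi(e^s/g)$, and the terms $g\le\sqrt x$ on the two sides of (2.3) agree. Markov's inequality gives $\mathbb P(g>\sqrt x)\ll r^5$. To bound the number of $b\le e^s$ whose $\mathcal G$-part exceeds $\sqrt x$, raise this part to the power $1/(r^5\log x)$ and apply (2.1). The result is $\ll e^{s-E}\exp(-1/(2r^5))$. This proves (2.3).

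The exponents of the primes in $g$ are independent geometric variables. Replacing them by Poisson variables of means $1/p$ costs $\ll\sum_{p\in\mathcal G}p^{-2}\ll r^4$ in total variation. We may thus take $g=p_1\cdots p_N$, where $N$ is Poisson with mean $\mu(\mathcal G)$ and the $p_j$ are independent, with law proportional to $1/p$ on $\mathcal G$.

Put $m:=\lfloor\eta K/8\rfloor$, so that $\mathbb P(N<m)\ll r^4$. Condition on $N\ge m$, on the $p_j$ with $j>m$, and on the cells $I_{n_j}$ containing $p_1,\dots,p_m$. For $j\le m$, add to $\log p_j$ an independent variable $\xi_j$, uniform on $[0,r^5]$. This changes the expectation by $O(mr^5)=O(r^4)$. The variables $(\log p_j+\xi_j)/T-n_j$ are independent and lie in $[0,2]$. By the Brun–Titchmarsh inequality and the choice of the cells, their densities $f_j$ are bounded by some $D\asymp1/\eta$.

For $|\tau|\ge1$ and real $\theta$, the set of $t\in[0,2]$ such that $\tau t-\theta$ is within $\beta$ of $2\pi\mathbb Z$ has measure $\ll\beta$. Taking $\beta$ to be a small multiple of $1/D$, we get $|\widehat f_j(\tau)|\le1-c/D^2$, with an absolute $c>0$. Also $\int|\widehat f_j|^2\ll D$, by Plancherel's formula. By Fourier inversion, the density $f=f_1*\cdots*f_m$ therefore satisfies
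$$f(t+h)-f(t)\ll h+De^{-c(m-2)/D^2}\ll r^5\qquad(0\le h\le r^5),$$
because $m/D^2\asymp r^{-1/60}$. As $f$ is supported in $[0,2m]$, it follows that $\int|f(t+h)-f(t)|\,dt\ll r^4$. Apply this with $h=(\log a)/T$. Since $\psi\ll1$, the right-hand side of (2.3) differs by $O(r^4)$ from its value at $a=1$. ∎

### 2.3. Enlarging the set

Put $v:=Er^{3/(2k)}$. Since $k\ge2$, we have
$$v\ge kr^{-1/4},\qquad E-v\le2\lambda/r,\qquad Xv^k/k!=r^{1/2}U.\tag{2.4}$$
Let $T$ be the largest number $2^{-i}\log x$, $i\ge0$, for which at least one of the following holds:

- $(\alpha)$ at least $K$ rich blocks lie above $e^T$;
- $(\beta)$ $E(e^T)\le v$.

Both fail for $i=0$, so both fail at $2T$. Hence $\log T\ge v-O(1)$, and in particular $T>r^{-10}$. Set
$$Z:=\exp(r^5T),\qquad\mathcal F_1:=\mathcal F\cap(Z^{1/4},x],\qquad\mathcal P:=\mathcal E\cup\mathcal F_1,\qquad B:=2\mu(\mathcal F_1)+K.$$
The notation $u,\mathcal A_j,H_j,P_j$ now refers to this set $\mathcal P$.

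Let $Z\le y\le x$. The primes in $(Z^{1/4},e^{2T}]$ have mass $O(\lambda)$, so $u(y)\ge v/2$. Thus Lemma 2.1(b,c) applies at $y$, for $j\le k$, with relative error $O(r^{1/4})$.

At most $K+1$ rich blocks lie above $e^T$. Every other block above $e^T$ has $\mathcal F$-mass less than $\eta$ and $\mathcal E$-mass greater than $1/2$. Consequently
$$\mu(\mathcal F_1\cap[2,y])\ll K+\eta u(y),\qquad B\ll K+\eta(E-v+1)\ll\eta\lambda/r.\tag{2.5}$$
In particular $u(x)^j\ll E^j$ for $j\le k$. Mertens' formula gives $u(y)=E+\mu(\mathcal F_1)-\log(\log x/\log y)+O(1)$. Hence $\ell(y)\le u(y)+O(1)$, and
$$\frac{|u(y)^j-\ell(y)^j|}{j!}\ll B\,\frac{u(y)^{j-1}}{(j-1)!}\qquad(1\le j\le k).\tag{2.6}$$

Let $\Delta:=\sup_{1\le a\le Z}|a\Phi(x/a)-\Phi(x)|$. In case $(\alpha)$, Lemma 2.3 gives $\Delta\ll r^4X$. In case $(\beta)$, we have $\Delta\ll X$ and $u(Z)\le v+O(1)$. In both cases,
$$\Delta\,u(Z)^k/k!\ll r^{1/2}U.\tag{2.7}$$

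Define
$$R_j:=\sum_{a\in\mathcal A_j}\Phi(x/a)=\sum_{b\le x}P_j(x/b),$$
$$M:=\Phi(x)\frac{u(Z)^k}{k!}+\sum_{b\le x/Z}\frac x{b\log(x/b)}\frac{u(x/b)^{k-1}}{(k-1)!}.$$
As in (2.2), we have $M\gg U$. The terms $a\le Z$ of $R_k$ contribute $\{\Phi(x)+O(\Delta)\}H_k(Z)$. The others contribute $\sum_{b\le x/Z}\{P_k(x/b)-P_k(Z)\}$, and $P_k(Z)\Phi(x/Z)\ll U/\log Z\ll rU$. By Lemma 2.1 and (2.7),
$$R_k=\{1+O(r^{1/4})\}M.\tag{2.8}$$

**Lemma 2.4.** *We have $R_{k-1}\ll r^{1/4}M$ and $BR_{k-1}\ll\varepsilon M$.*

*Proof.* For $Z\le V\le x$, the terms $a>V$ of $R_{k-1}$ contribute at most
$$\sum_{b\le x/V}P_{k-1}(x/b)\ll\frac k{u(V)}M.\tag{2.9}$$
By (2.7), the terms $a\le Z$ contribute $\ll\{\Phi(x)+\Delta\}u(Z)^{k-1}/(k-1)!\ll kM/u(Z)$. Thus $R_{k-1}\ll kM/u(Z)$. This proves the first assertion, and also the second if $u(Z)\ge kB/\varepsilon$.

Suppose that $u(Z)<kB/\varepsilon$. By (2.5), $v\ll E\lambda r^{3/100}$, which forces $k<60$. By (2.4), $B\gg\varepsilon r^{-1/4}$, so $K=o(B)$. Since $kB/\varepsilon^2\ll E\lambda r^{1/100}$, we can choose $Z\le V\le V'\le x$ with
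$$u(V)=kB/\varepsilon+O(1),\qquad u(V')=kB/\varepsilon^2+O(1).$$
Then $V'\ge V^2$. By (2.9), the terms $a>V$ contribute $\ll\varepsilon M$ to $BR_{k-1}$.

By (2.5), the part of $\mathcal F_1$ below $V'$ has mass $o(B)$. Hence $\mathcal F_2:=\mathcal F\cap(V',x]$ has mass $\mu_2\asymp B$. For $\sqrt x\le y\le x$, apply (2.1) to $2^{-\nu(b;\mathcal F_2)}$. This shows that $\ll ye^{-E-\mu_2/4}$ integers $b\le y$ have $\nu(b;\mathcal F_2)\le\mu_2/4$. Therefore
$$B\Phi(y)\ll\sum_{b\le y}\nu(b;\mathcal F_2)+rye^{-E}=\sum_{p\in\mathcal F_2}\Phi(y/p)+rye^{-E}.$$
Take $y=x/a$, sum over $a\le V$ in $\mathcal A_{k-1}$, and invert the summations. We obtain
$$B\sum_{a\le V}\Phi(x/a)\ll\sum_{b\le x/V'}\ \sum_{a\le V}\pi\Big(\frac x{ab}\Big)+rU\ll\frac{u(V)^{k-1}}{(k-1)!}\sum_{b\le x/V'}\frac x{b\log(x/b)}+rU.$$
In the last sum $u(V)\ll\varepsilon u(x/b)$. As $2\le k<60$, the total is $\ll\varepsilon M$. ∎

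### 2.4. Completion of the proof

The quantity $R_k$ counts the pairs $(a,b)$ with $a\in\mathcal A_k$ and $ab\le x$. Exactly $N_k$ of them have $\nu(a;\mathcal F_1)=0$. In any other pair, choose $p^h\,\|\,a$ with $p\in\mathcal F_1$, and pass to $(a',b'):=(a/p^h,bp^h)$. Each $(a',b')$ arises at most $\Omega(b';\mathcal F_1)$ times. For every integer $n\ge0$ we have $n\le B+O\big((3/2)^n(3/4)^B\big)$. Lemmas 2.2 and 2.4 thus give
$$0\le R_k-N_k\le BR_{k-1}+O\big((3/4)^Be^{\mu(\mathcal F_1)/2}U\big)\ll\varepsilon M.$$
By (2.8), $N_k=\{1+O(\varepsilon)\}M$. Since $N_{k-1}\le R_{k-1}$, we also record that
$$N_{k-1}\ll r^{1/4}N_k\qquad(k\ge2,\ r\text{ small}).\tag{2.10}$$

It remains to compare $M$ with $L_k$. By (2.6) and Lemma 2.1(c), replacing $u$ by $\ell$ in the sum over $b\le x/Z$ costs
$$\ll B\sum_{b\le x/Z}P_{k-1}(x/b)\le BR_{k-1}\ll\varepsilon M.$$
We may also replace $u(Z)$ by $\ell(Z)$ in the first term of $M$. In case $(\alpha)$, this costs
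$$\ll B\Phi(x)H_{k-1}(Z)\ll B(R_{k-1}+r^4U)\ll\varepsilon M.$$
In case $(\beta)$, both versions of this term are $\ll r^{1/2}U$.

Finally, put
$$F(t):=\frac{\ell(e^t)^{k-1}}{(k-1)!\,t},\qquad\varphi(t):=e^t\Phi(xe^{-t}).$$
The function $F$ is continuous, unimodal, and zero near $0$. It is $\ll1$, since $1/t\ll\exp(-\ell(e^t))$ on its support. Partial summation gives
$$\sum_{x/Z<b<x}\frac xbF\Big(\log\frac xb\Big)=\int_0^{\log Z}F(t)\varphi(t)\,dt+O(\Delta).\tag{2.11}$$
Now $\int_0^{\log Z}F=\ell(Z)^k/k!$ and $\varphi=\Phi(x)+O(\Delta)$. By (2.7), the right-hand side of (2.11) is therefore $\Phi(x)\ell(Z)^k/k!+O(r^{1/2}U)$. The left-hand side is the part of $L_k$ with $b>x/Z$. Hence $L_k=\{1+O(\varepsilon)\}M$, and the theorem is proved for $\nu$.

Formula (2.8) also holds when $a$ is restricted to be squarefree. So only $O(r^{1/4}M)$ integers counted by $N_k$ are divisible by the square of a prime of $\mathcal E$. On the other hand, consider the integers $n=p^2n'\le x$ with $p\in\mathcal E$ and $\Omega(n';\mathcal E)=k-2$. Halász's upper bound, applied for $p\le x^{1/4}$, shows that their number is
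$$\ll X\frac{E^{k-2}}{(k-2)!}+x^{3/4}\ll rU.$$
This proves the assertion for $\Omega$. ∎

## 3. Proof of Theorem 1.2

It suffices to bound $L_k$. Fix a small $\delta>0$. The terms $b\le x^{1-\delta}$ contribute $O_\delta(U)=o(XE^k/k!)$. Hall's inequality [10] gives
$$\Phi(y)\le\{e^\gamma+o(1)\}\,y\prod_{p\le y,\ p\in\mathcal E}(1-1/p)\qquad(y\to\infty).$$
Hence $\varphi(t)\le\{e^\gamma+O(\delta)+o(1)\}x\Pi$ for $t\le\delta\log x$. The upper bound follows from (2.11), applied with $Z=x^\delta$ and $\Delta\ll X$.

For the lower bound, let $m$ run over the integers composed of primes of $\mathcal F$. By Mertens' formula,
$$Q:=\sum_m\frac1m\sim e^\gamma\Pi\log x.$$
List the prime factors of $m$ in non-decreasing order, and let $b$ be the longest initial product not exceeding $x$. Every prime factor of $m/b$ exceeds $x/b$ and is at least the largest prime factor $P^+(b)$ of $b$. We distinguish three cases.

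- For given $b\le x^{1-\delta}$, the corresponding $m$ contribute at most $\{1+o(1)\}\log x/(b\log(x/b))$ to $Q$.
- The $m$ with $b>x^{1-\delta}$ and $P^+(b)>x^{\sqrt\delta}$ contribute $\ll\delta^{-1/2}\sum_{x^{1-\delta}<b\le x}1/b\ll\sqrt\delta\,Q$.
- For the remaining $m$, the part of $m$ composed of primes up to $x^{\sqrt\delta}$ exceeds $\sqrt x$. By Markov's inequality, they contribute $\ll\sqrt\delta\,Q$.

Therefore
$$\sum_{b\le x^{1-\delta}}\frac1{b\log(x/b)}\ge\{e^\gamma+O(\sqrt\delta)+o(1)\}\Pi.$$
For these $b$ we have $\ell(x/b)^{k-1}\sim E^{k-1}$, since $r\to0$. Letting $\delta\to0$ gives the lower bound.

The lower bound is attained by the set of all primes. The upper bound is attained by the primes up to $x^{1-1/w}$, where $w\to\infty$ and $r\log w\to0$. Indeed, the primes $b$ then contribute $\{1+o(1)\}xE^k/(k!\log x)$ to $L_k$, and $\Pi\sim e^{-\gamma}/\log x$. ∎

## 4. Proof of Theorem 1.3

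By (1.2), we may assume that $r\to0$. Put $w_b:=x/(b\log(x/b))$ and $s_b:=\log\{\log x/\log(x/b)\}$, and let $\sum'$ denote summation over the $b$ with $s_b<E$. The sieve bound for $\Phi$ gives $\sum'w_b\ll XE$. The terms $b\le\sqrt x$ have $s_b\le\log2$ and total weight $\gg X$.

Assume only that $k\gg(\log E)^2$, and write $S_r=\sum_jr^jN_j$. The terms $j\le1$ contribute $\ll kX$. By (2.1), those with $j>3k$ contribute at most $8^{-k}S_{2r}\ll X$. Applying Theorem 1.1 to the others, and using $\sum_{j\ge3k}k^j/j!\le1$, we get
$$S_r\sim re^k{\sum}'w_be^{-rs_b},\qquad N_k\sim r\frac{E^k}{k!}{\sum}'w_b\Big(1-\frac{s_b}E\Big)^{k-1}.\tag{4.1}$$
Here the errors $O(kX)$ are absorbed because $e^k/E\to\infty$. Both sums are $\gg X$, and the terms with $rs_b>4\log E$ contribute $\ll X/E$ to each. For the other terms,
$$(1-s_b/E)^{k-1}=\exp\big\{-rs_b+O\big((\log E)^2/k\big)\big\}.$$
This proves the first assertion.

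Now let $k\sim C(\log_3x)^2$ and $s:=\log_2x\log_3x/(2k)$. Let $\mathcal E$ consist of the primes up to $y$, where $\log(x/y)=e^{-s}\log x$. Then $E=\log_2x+O(1)$ and $rs=\frac12\log E+o(1)$. By the prime number theorem, the two sums in (4.1) are respectively asymptotic to
$$\frac{xe^{-rs}}{r\log x}\qquad\text{and}\qquad\frac{x(1-s/E)^k}{r\log x}.$$
The ratio of the second to the first tends to $e^{-1/(8C)}\ne1$. ∎

## 5. Proof of Theorem 1.4

For $p\in\mathcal E$, we have $\nu(pm;\mathcal E)=1+\nu(m;\mathcal E\setminus\{p\})$, whether or not $p$ divides $m$. The inequality behind the Hardy–Ramanujan induction thus becomes an identity once the set is allowed to vary:
$$(k+1)N_{k+1}(x;\mathcal E)=\sum_{p\le x,\ p\in\mathcal E}N_k(x/p;\mathcal E\setminus\{p\}).\tag{5.1}$$
Each pair $(x/p,\mathcal E\setminus\{p\})$ has reciprocal sum at most $E$. Let $k\ge1$, and suppose that $kN_k\le\Lambda N_{k-1}$ for all these pairs. Summing over $p$ and using (5.1) on both sides gives
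$$(k+1)N_{k+1}(x;\mathcal E)\le\Lambda N_k(x;\mathcal E).\tag{5.2}$$

Let $E_1$ be a large absolute constant. If $E\le E_1$, then $N_1\le E_1x$, while the theorem of Erdős and Ruzsa [5] states that $N_0\gg_{E_1}x$. By (5.2) and induction, $(k+1)N_{k+1}\ll N_k$ for all $k\ge0$ in this case.

If $E>E_1$ and $2\le k\le\sqrt E$, then Theorem 1.1 and the obvious inequality $kL_{k+1}\le EL_k$ give
$$kN_{k+1}\le\{1+O(E^{-1/100})\}EN_k.\tag{5.3}$$

Put $\Lambda(t):=t+C(1+t)^{99/100}$, with $C$ large. It remains to show that $(k+1)N_{k+1}\le\Lambda(E)N_k$ whenever $E\le(k+1)^2$. We argue by induction on $k$, simultaneously for all $x$ and $\mathcal E$. The case $E\le E_1$ has been settled. If $E>E_1$ and $k^2<E\le(k+1)^2$, the claim follows from (5.3). If $E\le k^2$, the induction hypothesis applies to every pair in (5.1). As $\Lambda$ is increasing, (5.2) completes the proof. ∎

## 6. Proof of Theorem 1.5

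By (2.10), there is an absolute $\kappa\in(0,1/4)$ such that $N_{k+1}>N_k$ for $1\le k\le\kappa E$, when $E$ is large. By Theorem 1.4, $N_{k+1}\le N_k$ for $k\ge2E$.

Let $\kappa E\le k\le2E$. For $\rho\asymp1$, we have the classical estimate $S_\rho\asymp Xe^{\rho E}$. The upper bound is (2.1), and the lower bound follows from $S_\rho\log x\gg x\sum_{m\le\sqrt x}\rho^{\nu(m;\mathcal E)}/m$. The convex function $h(\theta):=\log S_{\exp\theta}$ thus equals $\log X+Ee^\theta+O(1)$ for bounded $\theta$. Difference quotients with step $E^{-1/2}$ give $h'(\theta)=Ee^\theta+O(\sqrt E)$. Hence $S_{r+1/E}/S_r=e+O(E^{-1/2})$, and (1.2) yields
$$\frac{N_{k+1}}{N_k}=\frac E{k+1}\big\{1+O(E^{-1/2})\big\}.$$
Put $\xi:=(k-E)/\sqrt E$. We have shown that, for some absolute $C_1\ge1$, the sequence increases while $\xi\le-C_1$ and is non-increasing once $\xi\ge C_1$.

For the central range we need two known facts. First, $(\nu(n;\mathcal E)-E)/\sqrt E$ tends in distribution to the standard Gaussian law as $E\to\infty$, uniformly in $\mathcal E$. This follows from Halász's local theorem, which also holds for $\nu$ [4, ch. 21].

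Second, we use Hall's theorem [11] (see also [7]). Let $D$ be a closed convex proper subset of the unit disc containing $0$ and $1$. Then there is $c>0$, depending only on $D$, such that every multiplicative $f$ with $|f|\le1$ and all $f(p)\in D$ satisfies
$$\sum_{n\le x}f(n)\ll_Dx\exp\Big\{-c\sum_{p\le x}\frac{1-\operatorname{Re}f(p)}p\Big\}.$$
Taking $D=\{|z|\le1,\ \operatorname{Im}z\ge-1/2\}$ and using conjugation, we obtain $S_{\exp(i\theta)}\ll xe^{-c'\theta^2E}$ for $|\theta|\le\pi$, with an absolute $c'>0$.

Let $d_j(k)$ be the $j$-th forward difference of $k\mapsto N_k$. Then
$$d_j(k)=\frac1{2\pi}\int_{-\pi}^{\pi}S_{\exp(i\theta)}\,e^{-ik\theta}(e^{-i\theta}-1)^j\,d\theta.$$
Substitute $\theta=t/\sqrt E$. By the two facts above and dominated convergence,
$$\frac{E^{(j+1)/2}d_j(k)}x=\frac{d^j}{d\xi^j}\Big(\frac{e^{-\xi^2/2}}{\sqrt{2\pi}}\Big)+o(1)\qquad(j=1,2),$$
uniformly in $k$ and $\mathcal E$. For large $E$, the difference $d_1(k)$ therefore has the sign of $-\xi$ when $1/2\le|\xi|\le C_1$, and it is strictly decreasing when $|\xi|\le3/4$. Hence the sequence $(N_k)_{k\ge1}$ first increases and is then non-increasing. ∎
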